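\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bh}{\bar h}
\newcommand{\bI}{\bar I}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight Outer Bounds for Gaussian Networks\\ with Noisy Cooperation and Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tandon and Ulukus gave dependence balance outer bounds for three Gaussian networks: the multiple access channel with noisy feedback (MAC-NF), the multiple access channel with user cooperation (MAC-UC), and the interference channel with user cooperation (IC-UC). For each network we prove an outer bound that is achieved at finite, non-zero noise variances.

For MAC-NF and MAC-UC, and for every weight $\mu\ne1$, the largest achievable value of $\mu R_1+R_2$ equals its value without feedback once the feedback noise variances exceed a finite threshold. For MAC-NF the weight $\mu=1$ is a true exception.

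For MAC-NF we also show that the dependence balance bound is loose for all positive noise variances. Unless the feedback to transmitter 2 is very accurate, we locate a sharp transition: feedback is useless for all large $\mu$ if and only if the feedback noise variance at transmitter 1 exceeds the power of that transmitter.

For IC-UC with sufficiently weak cooperation links, we determine the sum capacity throughout the interior of the noisy-interference regime.
\end{abstract}

\section{Introduction}
The capacity region of the two-user Gaussian MAC with noiseless feedback was found by Ozarow \cite{Oz}. For noisy feedback and for user cooperation it is unknown. Achievable regions were given by Willems et al.\ \cite{WVMS} and by Lapidoth and Wigger \cite{LW}. The latter authors proved that output feedback increases the sum capacity however noisy it is.

Converses beyond the cut-set bound have relied on the dependence balance argument of Hekstra and Willems \cite{HW}, which Gastpar and Kramer \cite{GaK} applied to noisy feedback. Tandon and Ulukus \cite{TU} evaluated such bounds for MAC-NF, MAC-UC and IC-UC. They showed that their two MAC bounds approach the no-feedback region as the noise variances tend to infinity. Gohari and Kramer \cite{GoK} generalized and strengthened these bounds by using auxiliary receivers. For the cooperation models there are also constant-gap results \cite{PV,Tu}. To our knowledge, no outer bound for these three models has been shown to give the exact maximum of $\mu R_1+R_2$, for any $0<\mu<\infty$, at finite non-zero noise variances.

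We obtain such exact results for all three models. We begin with MAC-NF. For each $\mu\ne1$, the limit found in \cite{TU} is reached at a finite noise variance (Theorem 1). We then study the corner point at which $R_1$ is largest. There we identify the noise level at which feedback stops being useful, under a condition on the other feedback link (Theorem 2), and we improve on the bound of \cite{TU} for all parameters (Theorem 3). For $\mu=1$ and a common feedback signal, we find the gain to first order (Theorem 4).

Next we turn to MAC-UC. Here one transmitter can relay for the other, so that even the single-user rates increase; see \cite{KEL}. The conclusion of Theorem 1 nevertheless holds (Theorem 5).

Finally we consider IC-UC. Without cooperation, treating interference as noise achieves the sum capacity in the noisy-interference regime \cite{SKC,MK,AV}. We show that it remains optimal under weak cooperation at every interior point of that regime (Theorem 6).

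The closest results of this kind are the feedback noise thresholds for Gaussian broadcast channels in \cite{PP,RPPW}. The stability of treating interference as noise under perturbations of the forward channel is studied in \cite{Qu}.

Our proofs use three earlier ideas. The signal that makes the messages conditionally independent is a parallel channel in the sense of \cite{HW}. Treating a nearly optimal codeword as nearly Gaussian noise, and bounding the slope at a corner point, come from work on Costa's corner point \cite{PW,GN}. The genie for IC-UC is that of \cite{SKC,MK,AV}. The new ingredient is a way of comparing Gaussian observations of a feedback code when their noises influence the inputs, so that the usual degradedness argument fails (Lemmas 3 and 4).

\section{System Model}
The messages $W_1,W_2$ are independent and uniform, and $W=(W_1,W_2)$. The input $X_{ki}$ is a function of $(W_k,Y_{F_k}^{i-1})$, and $\frac1n\sum_iE[X_{ki}^2]\le P_k$. Achievability refers to vanishing average error probability. All channel noises are independent, zero-mean, white and Gaussian. All powers and variances are positive and finite. Logarithms are natural, and $C(x)=\frac12\log(1+x)$.

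\subsection{The Multiple Access Channels}
The receiver observes $Y=X_1+X_2+Z$, where $Z$ has variance $N$. With $Z_k$ of variance $\sigma_k^2$, the feedback signals are
\begin{align*}
\text{MAC-NF:}\quad&Y_{F_1}=Y+Z_1,\qquad\ Y_{F_2}=Y+Z_2,\\
\text{MAC-UC:}\quad&Y_{F_1}=X_2+Z_1,\qquad Y_{F_2}=X_1+Z_2.
\end{align*}
The channel gains of \cite{TU} have been absorbed into the powers and variances. We also consider \emph{common feedback}, where $Y_{F_1}=Y_{F_2}=Y+Z_0$ and $Z_0$ has variance $\sigma_0^2$.

Let $P=P_1+P_2$, $C_0=C(P/N)$ and $C_k=C(P_k/N)$. Let $\Lambda(\mu)$ be the maximum of $\mu R_1+R_2$ over the capacity region. Its value without feedback is
\[
\Lambda_0(\mu)=\begin{cases}C_0+(\mu-1)C_1,&\mu\ge1,\\ \mu C_0+(1-\mu)C_2,&0<\mu\le1.\end{cases}
\]
Let $\Gamma(t)$ be the maximum of $R_1+R_2-C_0$ over the points of the capacity region with $R_1\ge C_1-t$.

\subsection{The Interference Channel}
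In IC-UC the feedback signals are those of MAC-UC. The receivers observe
\[
Y_1=X_1+\sqrt b\,X_2+N_1,\qquad Y_2=\sqrt a\,X_1+X_2+N_2,
\]
where $a,b>0$ and $N_1,N_2$ are normalized to unit variance. We write $J_1=1+bP_2$ and $J_2=1+aP_1$.

\section{Dependence Balance Outer Bounds}
The bounds of \cite{TU} are unions over distributions that satisfy
\[
I(X_1;X_2|T)\le I(X_1;X_2|Y_{F_1},Y_{F_2},T).
\]
For MAC-NF, this constraint admits a constant $T$ and Gaussian inputs with any sufficiently small correlation $\rho$. The bound therefore contains the point with
\[
R_1=C\big((1-\rho^2)P_1/N\big),\qquad R_1+R_2=C\big((P+2\rho\sqrt{P_1P_2})/N\big).
\]
Hence the upper bound that it gives on $\Gamma(t)$ is at least
\begin{equation}\label{db}
\left(\frac{\sqrt{2P_2(N+P_1)}}{N+P}-o(1)\right)\sqrt t,\qquad t\to0,
\end{equation}
and its bound on $\Lambda(\mu)$ exceeds $\Lambda_0(\mu)$ for every $\mu$.

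For MAC-UC, independent Gaussian inputs give the sum-rate constraint $C_0$ and individual constraints larger than $C_1$ and $C_2$. The bound thus exceeds $\Lambda_0(\mu)$ for every $\mu\ne1$. Both observations also apply to the region of \cite[Corollary 5]{GoK}. For IC-UC, independent Gaussian inputs place $(C(P_1/J_1),C(P_2/J_2))$ in the interior of the bound of \cite{TU}. Theorems 1, 2(b), 3, 5 and 6 below are therefore strict improvements.

\section{Gaussian MAC with Noisy Feedback}
\begin{Theo}
For every $P_1,P_2,N$ and every positive $\mu\ne1$ there is a finite $\sigma_*^2$ with the following property. For MAC-NF with $\sigma_1^2,\sigma_2^2\ge\sigma_*^2$, and for common feedback with $\sigma_0^2\ge\sigma_*^2$,
\[
\Lambda(\mu)=\Lambda_0(\mu).
\]
\end{Theo}
The proof is in Section 8. The statement is false for $\mu=1$, by \cite{LW}.

\begin{Theo}
Consider MAC-NF, and put $M_k=N+\sigma_k^2$.

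(a) If $\sigma_1^2\le P_1$, then $\Lambda(\mu)>\Lambda_0(\mu)$ for every $\mu\ge1$.

(b) If $\sigma_1^2>P_1$ and
\begin{equation}\label{angle}
\arccos\sqrt{\frac{N+P_1}{M_1}}+\arccos\sqrt{\frac N{M_2}}+\arccos\frac N{\sqrt{M_1M_2}}>\frac\pi2,
\end{equation}
then $\Lambda(\mu)=\Lambda_0(\mu)$ for all sufficiently large $\mu$.
\end{Theo}
For $x,y\in[0,1]$ we have $\arccos x+\arccos y\ge\pi/2$ exactly when $x^2+y^2\le1$. So, for $\sigma_1^2>P_1$, condition (\ref{angle}) holds if $\sigma_1^2\ge N+P_1$, and also if $\sigma_2^2M_1\ge N^2$. In particular, \emph{when $\sigma_2^2\ge N^2/(N+P_1)$, feedback is useless for all large $\mu$ if and only if $\sigma_1^2>P_1$.}

The next bound needs no condition on the parameters.
\begin{Theo}
For MAC-NF,
\[
\limsup_{t\downarrow0}\frac{\Gamma(t)}{\sqrt t}\le\frac{\sqrt{2P_2\,(N+P_1-\sigma_1^2)^+}}{N+P}.
\]
By (\ref{db}), the capacity region is always strictly smaller than the outer bound of \cite{TU}.
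\end{Theo}
Theorems 2(b) and 3 are proved in Section 9. At the exceptional weight $\mu=1$, the dependence balance bound for common feedback turns out to be tight to first order.
\begin{Theo}
For common feedback, $\displaystyle\lim_{\sigma_0^2\to\infty}\sigma_0^2\,(\Lambda(1)-C_0)=\frac{P_1P_2}{2(N+P)}$.
\end{Theo}
Theorems 2(a) and 4 are proved in the Appendix.

\section{Gaussian MAC with User Cooperation}
\begin{Theo}
For every $P_1,P_2,N$ and every positive $\mu\ne1$ there is a finite $\sigma_*^2$ such that MAC-UC has $\Lambda(\mu)=\Lambda_0(\mu)$ whenever $\sigma_1^2,\sigma_2^2\ge\sigma_*^2$.
\end{Theo}
Thus, under weak cooperation, both dominant corner points of the no-cooperation pentagon lie on the boundary of the capacity region. The proof is in Section 8.

\section{Gaussian IC with User Cooperation}
\begin{Theo}
Suppose that $\sqrt a\,(1+bP_2)+\sqrt b\,(1+aP_1)<1$. There is a finite $\sigma_*^2$ such that, whenever $\sigma_1^2,\sigma_2^2\ge\sigma_*^2$, the sum capacity of IC-UC is
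\[
C\left(\frac{P_1}{1+bP_2}\right)+C\left(\frac{P_2}{1+aP_1}\right).
\]
\end{Theo}
The proof is in Section 10.

\section{Outline of the Converses}
Fix encoders of length $n$. By appending one channel use with constant inputs, we may assume that both power constraints hold with equality. By Fano's inequality, it suffices to prove bounds on mutual informations that hold for all such encoders. Constants $K$, which may change from line to line, never depend on $n$ or on the encoders.

The gain from coherent transmission is proportional to
\[
c=\frac1n\sum_iE[X_{1i}X_{2i}].
\]
Each converse has three steps.
\begin{enumerate}
\item We express $c$ through the parts of the inputs that can be predicted from an auxiliary signal $G$.
\item We bound these parts by the divergence from Gaussianity of an observation that contains $G$.
\item We bound that divergence by the rate lost at the actual receivers.
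\end{enumerate}
The four lemmas of this section are proved in the Appendix.

\subsection{Notation}
The channel noises at one time instant form a Gaussian vector. When needed, we enlarge it by finitely many independent coordinates, called \emph{new} noises. A \emph{noise} is a linear combination of the coordinates. A \emph{form} is an expression $\alpha_1X_1+\alpha_2X_2+\text{noise}$. A list $U$ of forms generates a sequence $U^n$ under the code.

Let $U^*$ be the Gaussian vector obtained by replacing $X_1,X_2$ with independent zero-mean Gaussians of variances $P_1,P_2$, independent of the noises. Orthogonality and norms of forms always refer to $\ip UV=E[U^*V^*]$, so they do not depend on the code. Every list that we use has linearly independent noise parts, which makes its entropies finite.

For a function $M$ of $W$, write $\bh(U|M)=\frac1nh(U^n|M)$, and define $\bI$ in the same way. Put $g(v)=\frac12\log(2\pi ev)$ and
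\[
D(U|M)=\tfrac1nD\big(P_{U^n|M}\,\big\|\,P_{U^*}^{\otimes n}\,\big|\,P_M\big),\qquad D(U'|U,M)=D(U,U'|M)-D(U|M).
\]
These quantities are non-negative and depend only on the spans of the lists. They do not decrease when $M$ is made more informative. If $U$ involves at most one of the inputs, its average second moments are those of $U^*$, so $D(U|M)=h(U^*)-\bh(U|M)$. For a single form,
\begin{equation}\label{scalar}
D(U|M)=g(|U|^2)+\frac{\alpha_1\alpha_2c}{|U|^2}-\bh(U|M).
\end{equation}

Let $f^n$ be white Gaussian of variance $w$ and independent of $(V^n,Q)$. The entropy power inequality \cite{CT} and concavity of the logarithm give, for every $v>0$,
\begin{equation}\label{epi}
\tfrac1nh(V^n+f^n|Q)-g(v+w)\ge\frac v{v+w}\Big[\tfrac1nh(V^n|Q)-g(v)\Big].
\end{equation}
Consequently, if $V\perp U$ and the noise $f^n$ is independent of $(V^n,U^n,M)$, then
\begin{equation}\label{sdpi}
D(V+f|U,M)\le\frac{|V|^2}{|V|^2+|f|^2}\,D(V|U,M).
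\end{equation}

\subsection{Splitting the Feedback}
A \emph{splitting} is a list $G=(G_1,G_2,E_0)$ with $G_k=X_k+E_k$, where $E_0,E_1,E_2$ are orthogonal noises and $Y_{F_k}\in\spn(G,X_k)$ for $k=1,2$. The component $E_0$ is absent unless it is mentioned. For a form $V$ put $m(V)_i=E[V_i|G^{i-1}]$, and let $m_k=m(X_k)$ and $\|m\|^2=\frac1n\sum_iE[m_i^2]$.

\begin{Lem}
Let $G$ be a splitting. The following statements hold, as do those with the users exchanged.

(a) The messages are independent given $G^i$, and $c=\frac1n\sum_iE[m_{1i}m_{2i}]$.

(b) If $G$ and $V$ lie in $\spn(U,U')$ and $V\perp U$, then $D(U'|U)\ge\|m(V)\|^2/(2|V|^2)$. The list $U$ may be empty.

(c) Let $d_1=D(G_1,E_2,E_0|W_2)$. Then $d_1+d_2=D(G)$ and $d_1\ge\|m_1\|^2/(2|G_1|^2)$.

(d) For a noise $f\perp E_0,E_1,E_2$ with $|f|^2=s$, let $\delta_1(s)=D(X_1+f|G)$. Then
\[
d_1(s):=D(G_1,E_2,E_0,X_1+f|W_2)=d_1+\delta_1(s).
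\]
With $p_1=P_1|E_1|^2/|G_1|^2$, we have $\delta_1(s')\le\frac{p_1+s}{p_1+s'}\,\delta_1(s)$ for $s'\ge s$.
\end{Lem}

\subsection{Rotating the Noise of an Observation}
A \emph{frame} is a triple $(M,X,\cN)$ of one of two kinds.
\begin{itemize}
\item $M=W$, $X$ is $X_1$ or $X_1+X_2$, and $\cN$ is a space of noises containing the noise parts of $Y_{F_1}$ and $Y_{F_2}$.
\item $M=W_k$, $X=X_k$, and $\cN$ is a space of forms not involving $X_k$, with $Y_{F_k}\in\cN+\spn(X_k)$. Every non-zero form in $\cN$ has a non-zero noise part.
\end{itemize}
In both cases $X_i$ is a function of $M$ and the past values of the forms in $\cN$. Put $\tau=D(\cN|M)$, which is zero for the first kind.

A noise is \emph{fresh} if it is orthogonal to $\cN$ and to both feedback signals. The fresh noise sequences are jointly independent of $(W,X_1^n,X_2^n,\cN^n)$. Let $\cN^+$ be the sum of $\cN$ and the space of fresh noises.

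An \emph{observation} is a list $U=(\beta_jX+u_j)_j$, where $u=(u_j)_j$ is linearly independent in $\cN^+$. For a function $M_0$ of $M$, omitted when it is constant, define
\[
\nu(U)=\bh(U|M)-h(u^*)+\tau,\qquad \Delta(U|M_0)=D(U|M_0)+\nu(U).
\]
Both depend only on the span of $U$. By (\ref{scalar}), for a single form $X+z$ with input coefficients $\alpha_1,\alpha_2$,
\begin{equation}\label{loss}
\Delta(X+z)=C\left(\frac{|X|^2}{|z|^2}\right)+\frac{\alpha_1\alpha_2c}{|X+z|^2}-\bI(M;X+z)+\tau.
\end{equation}
Thus $\Delta$ measures a loss of rate.

\begin{Lem}
We have $\nu(U)\ge0$. For every list $R$ in $\cN^+$ orthogonal to $u$, we have $D(R|U,M)\le\nu(U)$, and hence $D(U,R|M_0)\le\Delta(U|M_0)$.
\end{Lem}

In the next two lemmas $U_0=X+u_0$, with $u_0\in\cN$, is a component that is held fixed. It may be absent.

\begin{Lem}
Let $z,q\in\cN^+$ be non-zero and orthogonal to each other and to $u_0$. Put $z'=z+q$, $U=(U_0,X+z)$ and $U'=(U_0,X+z')$. Let $r$ be the component of $z$ orthogonal to $z'$. Let $q_1$ be the projection of $q$ on $\cN+\spn(z)$, and let $r_1$ be the projection of $r$ on $\cN+\spn(z')$. With $\theta=|q_1|^2/|q|^2$ and $\theta'=|r_1|^2/|r|^2$,
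\begin{gather*}
D(q|U,M)\le\theta\,\nu(U),\qquad D(U'|M_0)\le D(U|M_0)+\theta\,\nu(U),\\
(1-\theta')\,\nu(U')\le\nu(U).
\end{gather*}
\end{Lem}

\begin{Lem}
Let $z,e\in\cN^+$ be orthogonal to $u_0$, with $z\notin\cN$ and $|e|>|z|$. Then
\[
\Delta(U_0,X+e|M_0)\le K\,\Delta(U_0,X+z|M_0).
\]
\end{Lem}
Lemma 4 allows any correlation between $e$ and the feedback noises. The hypothesis $z\notin\cN$ excludes noiseless feedback.

\section{Proof of Theorems 1 and 5}
By symmetry we may take $\mu=1+\lambda$ with $\lambda>0$. For MAC-NF write $\Xi_k=Z+Z_k$. We use the following splittings:
\begin{align*}
\text{MAC-UC:}\quad&E_1=Z_2,\quad E_2=Z_1;\\
\text{MAC-NF:}\quad&E_1=\Xi_2-(N/M_1)\,\Xi_1,\quad E_2=\Xi_1;\\
\text{common feedback:}\quad&E_{1},E_2=\tfrac12(Z+Z_0)\pm f,\quad f\text{ new},\ |f|^2=\tfrac14(N+\sigma_0^2).
\end{align*}
In each case $|\ip Z{E_k}|\le N$, and $|E_1|,|E_2|\to\infty$ as the smallest feedback noise variance tends to infinity. In this section $o(1)$ and $O(1)$ refer to that limit and do not depend on the code.

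Fix an integer $L\ge1/\lambda$, and then fix $\eta>0$ with
\begin{equation}\label{eta}
4L\eta\le(N+P)/3,\qquad(1+\lambda)\eta\le N/4.
\end{equation}
Unless stated otherwise, the frame is $(W,X,\spn(E_1,E_2))$ with $X=X_1+X_2$. Here $\cN^+$ consists of all noises.

\subsection{Small Rotations}
Call a noise $z$ \emph{regular} if $|z|^2\ge N$ is a fixed number and $\ip z{E_k}=O(1)$. Its projection on $\cN$ has norm $o(1)$, and the coefficients of $E_1,E_2$ in that projection are $o(1)$. Hence $\spn(G_1,E_2,X_1+z)=\spn(G_1,E_2,X_1+f)$ for a noise $f\perp\cN$ with $|f|^2=|z|^2+o(1)$. By Lemma 1(d), eventually
\begin{equation}\label{sandwich}
d_1(|z|^2+\eta)\le D(G_1,E_2,X_1+z|W_2)\le d_1(|z|^2-\eta).
\end{equation}

Let $z$ be regular, and fix numbers $s'>|z|^2$, $\beta_1$ and $\beta_2$. There is a $q\perp z$ such that $z'=z+q$ has $|z'|^2=s'$ and $\ip{z'}{E_k}=\beta_k$, with $\theta,\theta'=o(1)$ in Lemma 3. To construct it, start with
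\[
\sum_k(\beta_k-\ip z{E_k})\,E_k/|E_k|^2,
\]
and add a multiple of the fresh component of $z$ to make the sum orthogonal to $z$. The result is $q_1$, and it has norm $o(1)$. Then add a new noise to obtain $|q|^2=s'-|z|^2$. This gives $\theta=o(1)$. The vectors $r$ and $z'$ are orthogonal, have fixed positive norms, and have projections of norm $o(1)$ on $\cN$. Hence $\theta'=o(1)$.

\subsection{A Bound on the Relaying Gain}
Define $H(z)=\bh(X+z|W_2)-g(P_1+|z|^2)$, so that
\begin{equation}\label{H}
\bI(W_1;X+z|W_2)=C(P_1/|z|^2)+H(z)-\nu(X+z).
\end{equation}
We claim that, for regular $z$ with $|z|^2=s$,
\begin{equation}\label{relay}
H(z)\le\big(1+\eta/N+o(1)\big)\,\nu(X+z)-d_1(s+2\eta).
\end{equation}

Choose $z'=z+q$ as above, with $|z'|^2=\ip{z'}{E_1}=s+\eta$ and $\ip{z'}{E_2}=0$. Let $B=(G_1,E_2,X_1+z')$. Given $W_2$, the sequence $B^n$ determines $(X+z')^n$. Given $W$, the past of $B$ determines the current inputs, so $\bh(B|W)$ is the entropy of the noise part of $B$. Also, $E_1-z'$ and $E_2$ are orthogonal to $z'$. These three facts give
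\[
\bI(W_1;X+z'|W_2)\le\bI(W_1;B|W_2)=C\big(P_1/(s+\eta)\big)-D(B|W_2).
\]
By (\ref{H}), (\ref{sandwich}) and Lemma 3,
\begin{equation}\label{Hprime}
H(z')\le(1+o(1))\,\nu(X+z)-d_1(s+2\eta).
\end{equation}

It remains to compare $H(z)$ with $H(z')$. By the chain rule,
\begin{align*}
\bh(X+z|W_2)-D(q|X+z,W_2)&=\bh(X+z,q|W_2)-g(\eta)\\
&\le\frac1n\sum_ih\big(X_i+z_i\,\big|\,(X+z')^{i-1},W_2\big).
\end{align*}
The noise $q_i$ is independent of all the variables in the $i$th summand. We may therefore apply (\ref{epi}) in dimension one to each summand, with $v=P_1+s$. This yields
\[
H(z)-D(q|X+z,W_2)\le\Big(1+\frac\eta{P_1+s}\Big)H(z').
\]
By Lemma 3, $D(q|X+z,W_2)\le D(q|X+z,W)\le o(1)\,\nu(X+z)$. Together with (\ref{Hprime}), this proves (\ref{relay}).

Write $\nu=\nu(Y)$ and $d=d_1(N+2\eta)$. Taking $z=Z$ in (\ref{H}) and (\ref{relay}) gives
\begin{equation}\label{R1}
\bI(W_1;Y|W_2)\le C_1+\big(\eta/N+o(1)\big)\nu-d.
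\end{equation}

\subsection{A Bound on the Correlation}
For $j=1,\dots,L$ let $s_j=N+4j\eta$. Rotate $Z$, as in Section 8.1, to a noise $z_j$ with
\[
|z_j|^2=s_j,\qquad\ip{z_j}{E_1}=-P_1,\qquad\ip{z_j}{E_2}=P_1+s_j.
\]
Put $V_j=X+z_j$. Lemma 3 gives $D(V_j)\le D(Y)+o(1)\nu$ and $\nu(V_j)\le(1+o(1))\nu$.

Now view $V_j=X_2+(X_1+z_j)$ in the frame $(W_2,X_2,\spn(G_1,E_2,X_1+z_j))$. The forms $G_1$ and $G_2-V_j$ lie in the space of this frame and are orthogonal to $X_1+z_j$. Lemma 2, followed by (\ref{relay}) and (\ref{sandwich}), gives
\begin{align*}
D(V_j,G)&\le D(V_j)+H(z_j)+D(G_1,E_2,X_1+z_j|W_2)\\
&\le D(Y)+\big(1+\eta/N+o(1)\big)\nu+d_1(s_j-2\eta)-d_1(s_j+2\eta).
\end{align*}
The last differences telescope, and their sum is at most $d$. Choose a $j$ for which the difference is at most $d/L$. By Lemma 1(a) and (b),
\[
c\le\tfrac14\|m_1+m_2\|^2\le\tfrac12(P+s_j)\,D(V_j,G).
\]
Using (\ref{eta}), we obtain
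\begin{equation}\label{cbound}
\frac c{N+P}\le\frac23\Big[D(Y)+\big(1+\eta/N+o(1)\big)\nu+\frac dL\Big].
\end{equation}

By (\ref{loss}), $\bI(W;Y)=C_0+c/(N+P)-D(Y)-\nu$. We insert (\ref{cbound}) and add $\lambda$ times (\ref{R1}). The coefficients of $D(Y)$ and $d$ are negative, so
\[
\bI(W;Y)+\lambda\bI(W_1;Y|W_2)-\Lambda_0(\mu)\le\Big(-\frac13+\frac{(1+\lambda)\eta}N+o(1)\Big)\nu.
\]
By (\ref{eta}), the right side is non-positive for all codes once the feedback noise variances are large enough. This proves Theorems 1 and 5.

\section{Proof of Theorems 2(b) and 3}
In this section the channel is a fixed MAC-NF, and $\Xi_k=Z+Z_k$. Define
\[
t=C_1-\bI(W_1;Y|W_2),\qquad\Delta_0=C_0+\frac c{N+P}-\bI(W;Y).
\]
By (\ref{loss}), $\Delta_0=\Delta(Y)\ge0$ in the frame $\mathcal F_0=(W,X_1+X_2,\spn(\Xi_1,\Xi_2))$.

We also use the frame $\mathcal F_2=(W_2,X_2,\spn(X_1+Z,Z_1,Z_2))$. Given $W_2$, the sequence $(X_1+Z,Z_2)^n$ determines $Y^n$. Hence, in $\mathcal F_2$,
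\begin{equation}\label{tau}
0\le\tau=C_1-\bI(W_1;X_1+Z,Z_1,Z_2|W_2)\le t.
\end{equation}

\subsection{The Code of Transmitter 2}
Let $e$ be a new noise, or $Z_1$ plus a new noise, with $|e|^2>N+P_1$. We claim that
\begin{equation}\label{good}
C(P_2/|e|^2)-\bI(W_2;X_2+e)\le K(\Delta_0+t).
\end{equation}
Choose $0<\eta<\sigma_2^2$ with $N+P_1+\eta<|e|^2$. Using a new noise, split $Z_2=Z_2'+Z_2''$ into orthogonal parts with $|Z_2'|^2=\eta$. Put $Y^-=Y+Z_2'$. Since $Z\notin\spn(\Xi_1,\Xi_2)$, Lemma 4 gives $\Delta(Y^-)\le K\Delta_0$ in $\mathcal F_0$.

Given $W_2$, the sequence $(X_1+Z+Z_2',Z_2'')^n$ determines $(Y^-)^n$. Therefore
\[
\bI(W_1;Y^-|W_2)\le C\big(P_1/(N+\eta)\big).
\]
Comparing (\ref{loss}) in the two frames now shows that $\Delta(Y^-)\le K\Delta_0+\tau$ in $\mathcal F_2$. In $\mathcal F_2$, the form $Y^--X_2$ has squared norm $N+P_1+\eta$ and a non-zero fresh component. Lemma 4 and (\ref{tau}) give $\Delta(X_2+e)\le K(\Delta_0+t)$, which implies (\ref{good}) by (\ref{loss}).

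\subsection{Proof of Theorem 2(b)}
The third term of (\ref{angle}) is the angle $\psi<\pi/2$ between $\Xi_1$ and $\Xi_2$. Choose positive $\varphi_1,\varphi_2$, smaller than the first and second terms respectively, with $\varphi_1+\psi+\varphi_2=\pi/2$. In the plane $\spn(\Xi_1,\Xi_2)$, take orthogonal directions $\ell_1,\ell_2$ such that the successive angles between $\ell_1,\Xi_2,\Xi_1,\ell_2$ are $\varphi_2,\psi,\varphi_1$.

Let $E_1$ be the projection of $\Xi_2$ on $\ell_1$, and let $E_2$ be the projection of $\Xi_1$ on $\ell_2$. Then $\Xi_2=E_1+\beta E_2$ with $\beta\ne0$, and $\Xi_1=E_2+\beta'E_1$. So these noises define a splitting, and
\[
|E_1|^2=M_2\cos^2\varphi_2>N,\qquad|E_2|^2=M_1\cos^2\varphi_1>N+P_1.
\]

We first bound $m_1$ in terms of $t$ alone. Use the frame $(W,X_1,\spn(\Xi_1,\Xi_2))$, with $M_0=W_2$ and $U_0=X_1+\Xi_2$. Put
\[
z=Z-\frac N{\sigma_2^2}Z_2,\qquad e=E_1-\frac{|E_1|^2}{\beta|E_2|^2}E_2.
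\]
Both are orthogonal to $\Xi_2$, and $z\notin\spn(\Xi_1,\Xi_2)$. Moreover,
\[
\frac1{|z|^2}=\frac1N-\frac1{M_2}>\frac1{|E_1|^2}-\frac1{M_2}=\frac1{|e|^2}.
\]
The list $(U_0,X_1+z)$ has the same span as $(X_1+Z,Z_2)$, so
\[
\Delta(U_0,X_1+z|W_2)=C_1-\bI(W_1;X_1+Z,Z_2|W_2)\le t.
\]
The list $(U_0,X_1+e)$ has the same span as $(G_1,E_2)$. Lemma 4 and Lemma 1(c) give
\begin{equation}\label{m1}
d_1\le Kt,\qquad\|m_1\|^2\le Kt.
\end{equation}

To bound $m_2$, use the frame $(W_2,X_2,\spn(G_1,E_2))$, in which $\tau=d_1$. Let $f$ be a new noise with $N+P_1<|f|^2<|E_2|^2$. By (\ref{loss}), (\ref{good}) and (\ref{m1}), $\Delta(X_2+f)\le K(\Delta_0+t)$. Since $G_1\perp E_2$, Lemmas 2 and 4 give
\[
D(G)\le\Delta(X_2+E_2)\le K(\Delta_0+t).
\]
By Lemma 1(c), $\|m_2\|^2\le K(\Delta_0+t)$. Lemma 1(a) now yields
\[
\frac c{N+P}\le K\sqrt{t(\Delta_0+t)}\le\Delta_0+K't,\qquad K'=1+K^2/4.
\]
Thus $\bI(W;Y)\le C_0+K't$. Since $t\ge0$, for every $\lambda\ge K'$ we have
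\[
\bI(W;Y)+\lambda\bI(W_1;Y|W_2)\le C_0+\lambda C_1.
\]
This proves Theorem 2(b).

\subsection{Proof of Theorem 3}
Use the splitting $E_1=Z$, $E_2=Z_1$, $E_0=Z_2$. By (\ref{tau}), $d_1\le t$, so Lemma 1 gives
\begin{equation}\label{c3}
c\le\sqrt{2(N+P_1)t}\;\|m_2\|.
\end{equation}
Fix $s>\max\{N+P_1,\sigma_1^2\}$, and let $e$ be $Z_1$ plus a new noise, with $|e|^2=s$. The conditional mean of $G_{2i}$ given $(W_1,G^{i-1})$ is $m_{2i}$. By the maximum entropy bound,
\[
\bI(W_2;X_2+e)\le\bI(W_2;G|W_1)\le C\big((P_2-\|m_2\|^2)/\sigma_1^2\big).
\]
Combining this with (\ref{good}), we get
\begin{equation}\label{m3}
C\big((P_2-\|m_2\|^2)/\sigma_1^2\big)\ge C(P_2/s)-K(\Delta_0+t).
\end{equation}

Take a sequence of codes approaching the rate pair that defines $\Gamma(t_0)$. Pass to a subsequence along which $t$, $c$, $\Delta_0$ and $\|m_2\|$ converge. The limits satisfy
\[
t\le t_0,\qquad\Gamma(t_0)+\Delta_0\le c/(N+P).
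\]
Since $\Gamma(t_0)\ge0$ and $\|m_2\|^2\le P_2$, (\ref{c3}) gives $\Delta_0=O(\sqrt{t_0})$. Then (\ref{m3}) gives $\|m_2\|^2\le P_2(1-\sigma_1^2/s)+o(1)$ as $t_0\to0$. Substituting this in (\ref{c3}) and letting $s\downarrow\max\{N+P_1,\sigma_1^2\}$ proves Theorem 3.

\section{Proof of Theorem 6}
By hypothesis we can choose $v_1>\sqrt a\,J_1$ and $v_2>\sqrt b\,J_2$ with $v_1+v_2=1$. Put $s_k=J_k^2/v_k$, $\bar s_1=v_1/a$ and $\bar s_2=v_2/b$. Then
\begin{equation}\label{order}
J_k<s_k<\bar s_k,\qquad k=1,2.
\end{equation}
Use the splitting $E_1=Z_2$, $E_2=Z_1$, and let $\eta>0$. In this section $o(1)$ denotes a quantity, independent of the code, that vanishes when first $\sigma_1^2,\sigma_2^2\to\infty$ and then $\eta\to0$.

Split $N_1=\sqrt b\,\zeta+f_1$ into orthogonal noises, with $|\zeta|^2=\bar s_2$ and $|f_1|^2=v_1$. Consider the frame $(W_1,X_1,\spn(G_2,E_1,X_2+\zeta))$. The noise $f_1$ is fresh, and $\tau=d_2+\delta_2(\bar s_2)$. We have $Y_1=X_1+z$, where $z=\sqrt b\,(X_2+\zeta)+f_1$ and $|z|^2=J_1$. Define
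\[
q=\frac{J_1+\eta}{|E_1|^2}E_1-\frac{\sqrt b\,P_2}{|G_2|^2}G_2+\frac{bP_2^2}{v_1|G_2|^2}f_1+f.
\]
The first three terms tend to zero in norm, and $f$ is a new noise chosen so that $|q|^2=\eta$. Then $q\perp z$, and $z'=z+q$ satisfies $\ip{z'}{E_1}=|z'|^2$ and $\ip{z'}{G_2}=0$.

In Lemma 3 we have $\theta=o(1)$. The noise $w=|f|^2f_1-\ip{f_1}{z'}f$ is fresh and orthogonal to $z'$. Hence, as $\sigma_1^2,\sigma_2^2\to\infty$,
\[
1-\theta'\ge\frac{\ip rw^2}{|r|^2|w|^2}\longrightarrow\frac{v_1(J_1+\eta)}{J_1(v_1+\eta)}.
\]
So $\theta'=o(1)$ as well. Thus $Y_1'=X_1+z'$ satisfies $\Delta(Y_1')\le(1+\kappa)\Delta(Y_1)$, with $0\le\kappa=o(1)$.

For every $u\in\cN^+$, the form $u+\ip u{z'}X_1/|z'|^2$ lies in the span of $Y_1'$ and the forms of $\cN^+$ orthogonal to $z'$. The choices $u=E_1$ and $u=G_2$ give $G_1$ and $G_2$. The choice $u=f_1$ gives a multiple of
\[
S_1=X_1+\frac{|z'|^2}{\ip{f_1}{z'}}f_1,
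\]
whose noise has variance $s_1'=s_1+o(1)$. By Lemma 2, $D(G,S_1,Y_1')\le\Delta(Y_1')$. Expanding the left side and using (\ref{loss}), we obtain
\begin{multline}\label{rx1}
D(G)+\delta_1(s_1')+D(Y_1'|G,S_1)\\
\le(1+\kappa)\Big[C(P_1/J_1)-\bI(W_1;Y_1)+\frac{\sqrt b\,c}{P_1+J_1}+d_2+\delta_2(\bar s_2)\Big].
\end{multline}
The symmetric inequality holds for receiver 2, and we may use the same $\kappa\le1$ in both.

We now bound the divergences from below. Let $\epsilon$ denote any term of the form $o(1)(\|m_1\|^2+\|m_2\|^2)$. The forms $S_1$ and $Y_1'$ have bounded inner products with $G_1$ and $G_2$, so their projections on $\spn(G)$ have vanishing norms and coefficients. Lemma 1(b) therefore gives
\[
2\delta_1(s_1')\ge\frac{\|m_1\|^2}{P_1+s_1}+\epsilon,\qquad 2D(Y_1'|G,S_1)\ge\frac{\|m(V)\|^2}{|V|^2}+\epsilon,
\]
where $V$ is the component of $Y_1$ orthogonal to $S=X_1+(J_1/v_1)f_1$. By Lemma 1(d) and (\ref{order}), the first inequality implies
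\begin{equation}\label{ic1}
2\big[\delta_1(s_1')-(1+\kappa)\delta_1(\bar s_1)\big]\ge\Big(\frac1{P_1+s_1}-\frac1{P_1+\bar s_1}\Big)\|m_1\|^2+\epsilon.
\end{equation}
The form $Y_1$ is a combination of the orthogonal forms $S$ and $V$, and $|S|^2=P_1+s_1$. The Cauchy--Schwarz inequality and Lemma 1(a) give
\begin{equation}\label{ic2}
\frac{\|m_1\|^2}{P_1+s_1}+\frac{\|m(V)\|^2}{|V|^2}\ge\frac{\|m(Y_1)\|^2}{|Y_1|^2}\ge\frac{\|m_1\|^2+2\sqrt b\,c}{P_1+J_1}.
\end{equation}

Add (\ref{rx1}) to its counterpart for receiver 2. Since $d_1+d_2=D(G)$ and $\kappa\le1$, the terms $D(G)$, $d_1$ and $d_2$ can be dropped. Then apply (\ref{ic1}), (\ref{ic2}) and their counterparts. The terms in $c$ cancel up to $\epsilon$, because $|c|\le\|m_1\|\,\|m_2\|$. What remains is
\[
2(1+\kappa)\sum_{k}\big[C(P_k/J_k)-\bI(W_k;Y_k)\big]\ge\sum_{k}\Big(\frac1{P_k+J_k}-\frac1{P_k+\bar s_k}+o(1)\Big)\|m_k\|^2.
\]
By (\ref{order}), the right side is non-negative for a small fixed $\eta$ and all large $\sigma_1^2,\sigma_2^2$. This proves the converse. Gaussian codebooks achieve the bound when the feedback is ignored and interference is treated as noise.

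\section{Conclusions}
We have determined weighted sum capacities of MAC-NF and MAC-UC, and the sum capacity of IC-UC, on open sets of parameters. In these regimes, creating correlation between the inputs costs at least as much rate as it yields. The dependence balance bounds of \cite{TU} do not capture this.

We have not determined the full capacity regions, nor the smallest thresholds $\sigma_*^2$. Theorem 2 leaves open the parameters with $\sigma_1^2>P_1$ that violate (\ref{angle}). All of them satisfy $\sigma_1^2<P_1+N$ and $\sigma_2^2<N^2/(N+\sigma_1^2)$. Theorem 3 still improves on \cite{TU} there.

\section{Appendix}
\subsection{Proof of Lemma 1}
(a) By induction, $X_{ki}$ is a function $x_{ki}(W_k,G^{i-1})$. Let $\phi_k$ be the density of $E_k$. The density of $G^i$ given the messages is
\[
\prod_{j\le i}\phi_0(e_{0j})\,\phi_1\big(g_{1j}-x_{1j}(w_1,g^{j-1})\big)\,\phi_2\big(g_{2j}-x_{2j}(w_2,g^{j-1})\big).
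\]
This is a function of $(w_1,g^i)$ times a function of $(w_2,g^i)$, which gives conditional independence. The formula for $c$ follows by conditioning on $G^{i-1}$.

(b) After a change of basis, $U'\perp U$ and $V$ is a component of $U'$. Expand $D(U'|U)$ by the chain rule in time. The $i$th term is conditioned on $(U^n,U'^{\,i-1})$, which determines $G^{i-1}$. By data processing and convexity, this term is at least the conditional divergence of $V_i$ given $G^{i-1}$ from $V^*$. A distribution with mean $m$ has divergence at least $m^2/(2v)$ from the zero-mean Gaussian of variance $v$.

(c) Given $W_2$, the sequences $(G_1,E_2,E_0)^{i}$ and $G^i$ determine each other. By (a) and the chain rule,
\[
d_1=\frac1n\sum_iD\big(P_{G_{1i}|G^{i-1}}\,\big\|\,P_{G_1^*}\,\big|\,P_{G^{i-1}}\big).
\]
The lower bound follows as in (b). The components of $G_i$ are independent given $G^{i-1}$, so $d_1+d_2=D(G)$.

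(d) The form $V=X_1+f-P_1G_1/|G_1|^2$ is orthogonal to $G$ and to $E_2$, and $|V|^2=p_1+s$. By (a), $V^n$ is independent of $W_2$ given $G^n$. Hence $D(V|G_1,E_2,E_0,W_2)=D(V|G)$, which is the stated identity. The inequality is (\ref{sdpi}).

\subsection{Proof of Lemma 2}
It suffices to let $R$ be a basis of the orthogonal complement of $u$ in $\cN^+$. Given $M$, the map from $(u,R)^n$ to $(U,R)^n$ translates the coordinates at time $i$ by a function of earlier coordinates. It is therefore a bijection that preserves Lebesgue measure, and
\[
\bh(U,R|M)=\bh(u,R|M)=h(u^*)+h(R^*)-\tau.
\]
Thus $\nu(U)=h(R^*)-\bh(R|U,M)$. The list $R$ is orthogonal to $U$ and involves at most one input, so this difference equals $D(R|U,M)$.

\subsection{Proof of Lemma 3}
The form $q_1$ is orthogonal to $z$ and $u_0$. The noise $q-q_1$ is fresh and orthogonal to $z$, so its sequence is independent of $(q_1^n,U^n,M)$. By (\ref{sdpi}) and Lemma 2,
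\[
D(q|U,M)\le\theta\,D(q_1|U,M)\le\theta\,\nu(U).
\]
If $q_1=0$, the left side is zero. The second inequality of the lemma follows because $U'$ lies in $\spn(U,q)$.

For the third, write $r=z-\beta z'$ and put $V=(1-\beta)X+r$. The lists $(U',V)$ and $(U,q)$ have the same span, so
\begin{equation}\label{span}
\nu(U',V)=\nu(U,q)=\nu(U)-D(q|U,M)\le\nu(U).
\end{equation}
Put $V_1=(1-\beta)X+r_1$. The noise $V-V_1=r-r_1$ is fresh and orthogonal to $z'$, so its sequence is independent of $(V_1^n,U'^{\,n},M)$. Both $r$ and $r_1$ are orthogonal to $z'$ and $u_0$. If $r_1\ne0$, then (\ref{epi}) and Lemma 2 give
\begin{align*}
\nu(U',V)-\nu(U')&=\bh(V|U',M)-g(|r|^2)\\
&\ge\theta'\big[\bh(V_1|U',M)-g(|r_1|^2)\big]\\
&=\theta'\big[\nu(U',V_1)-\nu(U')\big]\ \ge\ -\theta'\,\nu(U').
\end{align*}
If $r_1=0$, the left side is non-negative, by conditioning on $X^n$. In both cases (\ref{span}) completes the proof.

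\subsection{Proof of Lemma 4}
Let $\varphi$ be the angle between $z$ and $e$. Choose $k\ge3$ so large that $\cos^{-k}(\varphi/k)<|e|/|z|$. In $\cN^+\cap u_0^\perp$, choose unit vectors $w_0=z/|z|,w_1,\dots,w_k=e/|e|$ with successive angles $\varphi/k$. For $0<j<k$, replace $w_j$ by $w_j+\gamma f_j$, where the $f_j$ are distinct new noises of unit norm.

Define positive multiples $z_j$ of $w_j$ by $z_0=z$ and $z_{j+1}-z_j\perp z_j$. Then
\[
|z_k|=|z|\,(1+\gamma^2)^{k-1}\cos^{-k}(\varphi/k),
\]
so some $\gamma>0$ gives $z_k=e$.

Apply Lemma 3 to each pair $(z_j,z_{j+1})$. We have $\theta'<1$ exactly when $z_j\notin\cN+\spn(z_{j+1})$. For $j\ge1$ this holds because $z_j$ involves $f_j$ and $z_{j+1}$ does not. For $j=0$ it holds because $z_0\notin\cN$, and $z_1$ involves $f_1$ while $z_0$ does not. Each step therefore multiplies $\Delta$ by at most $1+1/(1-\theta')$. These $k$ factors depend only on inner products of forms, and we take $K$ to be their product.

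\subsection{Proof of Theorem 2(a)}
We use the region of \cite{WVMS}, whose Gaussian form is stated in \cite{LW}, in the case where transmitter 1 decodes all of $W_2$ and transmitter 2 decodes nothing. For powers $(p,P_2)$ and amplitudes $0\le u_1\le\sqrt p$, $0\le u_2\le\sqrt{P_2}$, it contains all rate pairs with
\[
R_1\le C\Big(\frac{p-u_1^2}N\Big),\quad R_2\le C\Big(\frac{P_2-u_2^2}{N+\sigma_1^2}\Big),\quad R_1+R_2\le C\Big(\frac{p+P_2+2u_1u_2}N\Big).
\]
Take $p=P_1+\eta$, $u_1=\eta$ and $u_2=\eta^{2/3}$. If the first and third constraints hold with equality, then for small $\eta$,
\[
R_2=C\Big(\frac{P_2+2\eta^{5/3}+\eta^2}{N+P_1+\eta-\eta^2}\Big)\le C\Big(\frac{P_2-\eta^{4/3}}{N+P_1}\Big).
\]
Since $\sigma_1^2\le P_1$, the second constraint holds too.

Time-share this point equally with the no-feedback corner point for powers $(P_1-\eta,P_2)$ at which $R_1$ is largest. The result satisfies the power constraints, and
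\[
R_1=C_1-O(\eta^2),\qquad R_1+R_2=C_0+\frac{\eta^{5/3}}{2(N+P)}-O(\eta^2).
\]
For any $\mu\ge1$, this gives $\mu R_1+R_2>\Lambda_0(\mu)$ when $\eta$ is small.

\subsection{Proof of Theorem 4}
Put $v=N+\sigma_0^2$. The bound of \cite[Section 10.1]{TU} implies
\[
\Lambda(1)\le C\big((P+P_1P_2/v)/N\big),
\]
which gives the upper limit.

For the lower limit we use a linear inner code, as in \cite{LW}. Let $\gamma>0$ solve $2\gamma(P+2\gamma+v)=P_1P_2$, and put $S=P+2\gamma$. For a dyadic $\alpha\in(0,1)$, let $\Pi$ be the projection on $\alpha L$ columns of an $L\times L$ Hadamard matrix. Its diagonal entries equal $\alpha$. Hence its strictly lower triangular part $\Pi_-$ has squared Frobenius norm $L\alpha(1-\alpha)/2$.

Let $U_1,U_2$ be independent Gaussian vectors with covariances $S\Pi$ and $S(I-\Pi)$. With $Y_F$ the vector of feedback symbols in a block of length $L$, the transmitters send
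\[
X_1=U_1-\frac S{S+v}\Pi_-Y_F,\qquad X_2=U_2+\frac S{S+v}\Pi_-Y_F.
\]
This rule is strictly causal, and the feedback terms cancel in the channel. Thus $Y=U_1+U_2+Z$, and outer codes achieve the sum rate $C(S/N)$.

The covariance of $Y_F$ is $(S+v)I$. The two average powers are therefore $\alpha S-\xi$ and $(1-\alpha)S-\xi$, where
\[
\xi=\frac{S^2\alpha(1-\alpha)}{2(S+v)}.
\]
At $\alpha=(P_1+\gamma)/S$ we have $\xi=(P_1+\gamma)(P_2+\gamma)/(2(S+v))>\gamma$. Both power constraints then hold strictly, so they also hold for a nearby dyadic $\alpha$. Hence $\Lambda(1)\ge C((P+2\gamma)/N)$. Since $2\gamma\sigma_0^2\to P_1P_2$, the lower limit matches the upper one.

\begin{thebibliography}{99}
\bibitem{Oz} L. H. Ozarow. The capacity of the white Gaussian multiple access channel with feedback. \emph{IEEE Trans. Inf. Theory}, 30(4), 1984.
\bibitem{WVMS} F. M. J. Willems, E. C. van der Meulen and J. P. M. Schalkwijk. Achievable rate region for the multiple access channel with generalized feedback. In \emph{Proc. Allerton Conf.}, 1983.
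\bibitem{LW} A. Lapidoth and M. Wigger. On the AWGN MAC with imperfect feedback. \emph{IEEE Trans. Inf. Theory}, 56(11), 2010. arXiv:0902.0947.
\bibitem{HW} A. P. Hekstra and F. M. J. Willems. Dependence balance bounds for single-output two-way channels. \emph{IEEE Trans. Inf. Theory}, 35(1), 1989.
\bibitem{GaK} M. Gastpar and G. Kramer. On cooperation via noisy feedback. In \emph{Proc. Int. Zurich Seminar on Communications}, 146--149, 2006.
\bibitem{TU} R. Tandon and S. Ulukus. Dependence balance based outer bounds for Gaussian networks with cooperation and feedback. arXiv:0812.1857, 2008.
\bibitem{GoK} A. Gohari and G. Kramer. Dependence balance and capacity bounds for multiterminal communication and wiretap channels. arXiv:2009.14814.
\bibitem{PV} V. M. Prabhakaran and P. Viswanath. Interference channels with source cooperation. arXiv:0905.3109.
\bibitem{Tu} D. Tuninetti. The capacity of the Gaussian cooperative two-user multiple access channel to within a constant gap. arXiv:1209.4238.
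\bibitem{KEL} O. Kosut, M. Effros and M. Langberg. Perfect vs.\ independent feedback in the multiple-access channel. arXiv:2305.06340.
\bibitem{SKC} X. Shang, G. Kramer and B. Chen. A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels. \emph{IEEE Trans. Inf. Theory}, 55(2):689--699, 2009.
\bibitem{MK} A. S. Motahari and A. K. Khandani. Capacity bounds for the Gaussian interference channel. \emph{IEEE Trans. Inf. Theory}, 55(2):620--643, 2009.
\bibitem{AV} V. S. Annapureddy and V. V. Veeravalli. Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region. \emph{IEEE Trans. Inf. Theory}, 55(7):3032--3050, 2009.
\bibitem{PP} S. R. B. Pillai and V. M. Prabhakaran. On the noisy feedback capacity of Gaussian broadcast channels. arXiv:1502.04806.
\bibitem{RPPW} A. N. Ravi, S. R. B. Pillai, V. Prabhakaran and M. Wigger. On the capacity enlargement of Gaussian broadcast channels with passive noisy feedback. arXiv:2009.08765.
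\bibitem{Qu} X. Qu, L. Fan, J. Chen, J. Wang and Z. Dong. Local stability of treating interference as noise: An explicit sum-capacity guarantee. arXiv:2611.35489.
\bibitem{PW} Y. Polyanskiy and Y. Wu. Wasserstein continuity of entropy and outer bounds for interference channels. arXiv:1504.04419.
\bibitem{GN} A. Gohari and C. Nair. Outer bounds for multiuser settings: The auxiliary receiver approach. \emph{IEEE Trans. Inf. Theory}, 68(2), 2022.
\bibitem{CT} T. M. Cover and J. A. Thomas. \emph{Elements of Information Theory}. Wiley, 1991.
\end{thebibliography}
\end{document}
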